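\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1:}}

\title{Jacobi structures and parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the integration theorem for Jacobi structures
on arbitrary line bundles: the source 1-connected groupoid of the jet
algebroid carries a unique multiplicative contact structure inducing the given
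Jacobi structure. The contact hyperplanes are prescribed at the units, and they
are carried to the other arrows by a flat connection which is just the Lie
derivative. No integration theorem for forms, cocycles, representations or
Poisson structures is used.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of Crainic and Salazar
\cite[Theorem~2]{CS} that integrable Jacobi structures come from contact
groupoids. We first recall the problem and the existing solutions, and then
explain what replaces their main ingredient.

\topic{Jacobi structures and contact groupoids}
A Jacobi structure is a local Lie bracket on the sections of a line bundle
$L\to M$ (Kirillov \cite{Ki}, Lichnerowicz \cite{Li}). It makes the jet bundle
$J^1L$ into a Lie algebroid. The corresponding global objects are the contact
groupoids, studied by Kerbrat and Souici-Benhammadi \cite{KS} for trivial $L$
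and by Dazord \cite{Da} in general. Passing from a contact groupoid to a Jacobi
structure on its base is a matter of differentiation. The harder direction is
to produce a contact structure on the source 1-connected groupoid $\Sigma$ of
$J^1L$, when that groupoid exists.

\topic{Proofs by Poissonization}
Crainic and Zhu \cite{CZ} replace the Jacobi manifold by a homogeneous Poisson
manifold and extract the contact structure from its symplectic groupoid.
Bruce, Grabowska and Grabowski \cite{BGG} and Vitagliano and Wade \cite{VW}
develop this method for arbitrary $L$, using principal $\R^\times$-bundles.
These proofs rest on the integration of Poisson manifolds to symplectic
groupoids.

\topic{Proofs by Spencer operators}
Crainic and Salazar \cite{CS} work on $\Sigma$ itself. They obtain the
distribution, together with its multiplicativity, from the integration theorem
for Spencer operators of \cite{CSS}. The most economical route to that theorem
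known to us is the cocycle method of Bursztyn and Cabrera \cite{BC}; see
\cite{DE} for forms with coefficients, and \cite{CMS} for explicit local
formulas which include the Jacobi case. There one integrates the
representation $L$, identifies the Lie algebroid of the auxiliary groupoid
$T\Sigma\oplus(\Sigma\ltimes L^*)$, shows that the Spencer operator defines a
cocycle on it, integrates the cocycle, and checks that the result is a
differential form.

\topic{A proof by parallel transport}
Each $u\in\Gamma(L)$ gives a right-invariant vector field $R_u=(j^1u)^r$ on
$\Sigma$. The contact structure we look for has to be preserved by all the
$R_u$, and along the units it has to be $TM\oplus\ker(\pr\colon J^1L\to L)$.
Let $K$ be the right-invariant distribution defined by $\ker\pr$. The proof
turns on one observation:
\begin{quote}
if a 1-form $\eta$ vanishes on $K$, then the value of $\Lie_{R_u}\eta$ at a
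point depends on $u$ only through the value of $R_u$ at that point.
\end{quote}
This is read off from Cartan's formula. It says that the operators $\Lie_{R_u}$
form a flat connection along the source fibres, so the hyperplanes at the units
can be transported to all of $\Sigma$. The flows of the $R_u$ preserve the
result and take any arrow to a unit. Hence multiplicativity and non-degeneracy
need only be checked at the units, where they are linear algebra. Apart from
calculus with flows, the only tool is that parallel transport for a flat
connection on a simply connected manifold does not depend on the path.

\topic{Borrowed ideas}
The connection is modelled on Bott's connection \cite{Bo}, and it extends the
Bott connection on the conormal bundle of the source foliation. Bott
connections are used in a different way, along multiplicative foliations, by
Jotz and Ortiz \cite{JO}. That the $R_u$ must preserve the contact structure is
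part of \cite[Theorem~1]{CS} and has a well-known symplectic ancestor
\cite{CDW}. Our use of flows is close in spirit to the holonomic bisections of
\cite{CSS}. What we have not seen elsewhere is the construction of the contact
structure from this connection.

\topic{The content of this paper}
Sections \ref{sec:contact} and \ref{sec:jacobi} fix the notation for contact
and Jacobi structures. Section \ref{sec:connection} constructs the connection
and the hyperplane field. Section \ref{sec:groupoids} recalls contact
groupoids. Section \ref{sec:down} reproves that they induce Jacobi structures
(Theorem \ref{thm:down}), since the main theorem refers to this construction.
Section \ref{sec:up} proves the main theorem (Theorem \ref{thm:up}). The same
proof decides which groupoids with merely connected source fibres carry the
contact structure (Corollary \ref{cor:holonomy}).

\section{Contact structures and their Reeb fields}\label{sec:contact}

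In this section we recall how a contact structure produces a bracket.

A hyperplane field $\cH\subset TN$ is a \textbf{contact structure} if the
pairing
\[
c\colon\cH\times\cH\to TN/\cH,\qquad c(X,Y)=[X,Y]\bmod\cH,
\]
is non-degenerate. If locally $\cH=\ker\eta$, this means that $d\eta|_{\cH}$ is
non-degenerate. A vector field $R$ \textbf{preserves} a distribution $\cH$ if
$[R,X]$ lies in $\cH$ for every local section $X$ of $\cH$; equivalently, its
local flow preserves $\cH$. As in \cite{CS}, a vector field preserving a
contact structure is called a \textbf{Reeb field}.

Every section of $TN/\cH$ is the class of exactly one Reeb field. Indeed, for a
local lift $Z$, the map $X\mapsto[Z,X]\bmod\cH$ is tensorial on $\cH$. It
therefore equals $c(W,\cdot)$ for a unique section $W$ of $\cH$, and $Z-W$ is
the only lift preserving $\cH$. The commutator of Reeb fields thus defines a
Lie bracket on $\Gamma(TN/\cH)$, the \textbf{Reeb bracket}.

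\section{Jacobi structures and their jet algebroids}\label{sec:jacobi}

Here we describe the Lie algebroid that appears in the hypothesis of the main
theorem.

Let $L$ be a line bundle over an $n$-manifold $M$, and let
$\pr\colon J^1L\to L$ be the projection. Every element of $J^1_xL$ is the jet
of a global section, so $J^1L$ has local frames of the form
$j^1u_0,\dots,j^1u_n$. A section $u$ with $u(x)=0$ has an intrinsic derivative
$d_xu\colon T_xM\to L_x$, and we identify
\[
\ker\pr=\Hom(TM,L),\qquad j^1_xu\longleftrightarrow d_xu .
\]
With this convention $j^1(fu)=fj^1u+df\otimes u$.

\begin{definition}
A \textbf{Jacobi structure} on $M$ is a line bundle $L$ with a Lie bracket
$\{\cdot,\cdot\}$ on $\Gamma(L)$ such that
$\operatorname{supp}\{u,v\}\subset\operatorname{supp}u\cap\operatorname{supp}v$.
Its \textbf{jet algebroid} \cite{KS,Da} is the Lie algebroid $J^1L$ whose
bracket and anchor $\rho$ are determined by
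\begin{equation}\label{eq:algebroid}
[j^1u,j^1v]=j^1\{u,v\},\qquad \{u,fv\}=f\{u,v\}+\rho(j^1u)(f)\,v .
\end{equation}
\end{definition}

We need one consequence of these identities:
\begin{equation}\label{eq:pr}
\pr[j^1u,\alpha]=\{u,\pr\alpha\}\qquad\text{for all }\alpha\in\Gamma(J^1L).
\end{equation}
It suffices to take $\alpha=fj^1v$, and then both sides equal
$f\{u,v\}+\rho(j^1u)(f)\,v$.

\section{Jacobi structures and the associated flat connection}
\label{sec:connection}

This section contains the construction on which the paper is based. We begin
with our conventions on groupoids, which are those of \cite{CF}.

Let $\Sigma$ be a Lie groupoid over $M$, with source $s$ and target $t$. We
regard $M\subset\Sigma$ and $TM\subset T\Sigma$ as the units. The base and the
$s$-fibres are Hausdorff, but $\Sigma$ need not be; sections of bundles over
$\Sigma$ are allowed to be local. Put $V=\ker ds$. The Lie algebroid is
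$A=V|_M$, so that $T\Sigma|_M=TM\oplus A$. The right translations $r_h$
identify $V$ with $t^*A$, and $\alpha\in\Gamma(A)$ corresponds to a
right-invariant vector field $\alpha^r$. Being tangent to the $s$-fibres,
$\alpha^r$ has a well-defined local flow. We call $\Sigma$ source 1-connected
if its $s$-fibres are connected and simply connected.

For the rest of the section, $A=J^1L$ is the jet algebroid of a Jacobi
structure. Define
\[
R_u=(j^1u)^r\quad(u\in\Gamma(L)),\qquad K=t^*(\ker\pr)\subset t^*J^1L=V .
\]
Thus $j^1_{t(g)}u\mapsto R_u(g)$ is an isomorphism $J^1_{t(g)}L\to V_g$, and
the class of $R_u$ in $V/K=t^*L$ is $t^*u$. Since $K$ is spanned by the
$\alpha^r$ with $\pr\alpha=0$, equations \eqref{eq:algebroid} and \eqref{eq:pr}
give
\begin{equation}\label{eq:brackets}
[R_u,R_v]=R_{\{u,v\}},\qquad [R_u,\Gamma(K)]\subset\Gamma(K).
\end{equation}
Let $K^\circ\subset T^*\Sigma$ be the annihilator of $K$.

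\begin{lemma}\label{lem:flat}
The formula $\nabla_{R_u}\eta=\Lie_{R_u}\eta$ defines a flat connection
\[
\nabla\colon\Gamma(V)\times\Gamma(K^\circ)\to\Gamma(K^\circ)
\]
on $K^\circ$ along the $s$-fibres.
\end{lemma}

\begin{proof}
Let $\eta\in\Gamma(K^\circ)$. By \eqref{eq:brackets}, $\Lie_{R_u}\eta$ is again
a section of $K^\circ$. The form $\eta$ induces a linear functional $\bar\eta$
on $V/K=t^*L$, and Cartan's formula reads
\begin{equation}\label{eq:cartan}
\Lie_{R_u}\eta=i_{R_u}d\eta+d\langle\bar\eta,t^*u\rangle .
\end{equation}
At a point $g$, the right-hand side is a linear function of $j^1_{t(g)}u$, that
is, of the vector $R_u(g)\in V_g$. So $\nabla$ is well defined. It is smooth
because $V$ has local frames consisting of fields $R_u$, and it inherits the
Leibniz rule from the Lie derivative. Its curvature is a tensor whose value on
$(R_u,R_v)$ is $[\Lie_{R_u},\Lie_{R_v}]-\Lie_{R_{\{u,v\}}}$, and this vanishes
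by \eqref{eq:brackets}.
\end{proof}

By a \textbf{move} we mean a finite composite of local flows of fields $R_u$.
Moves are diffeomorphisms between open subsets of $\Sigma$. Since the $R_u$
span $V$, the orbits of the moves are open subsets of the $s$-fibres, and they
partition each fibre. Hence:
\begin{equation}\label{eq:move}
\text{if the $s$-fibres are connected, every arrow can be moved to a unit.}
\end{equation}

\begin{proposition}\label{prop:H}
If $\Sigma$ is source 1-connected, there is exactly one hyperplane field
$\cH\subset T\Sigma$ which is preserved by all the $R_u$ and satisfies
\[
\cH|_M=TM\oplus\ker\pr .
\]
Locally it is the kernel of a form $\eta\in\Gamma(K^\circ)$ with
$\Lie_{R_u}\eta=0$ for all $u$.
\end{proposition}

\begin{proof}
Such a field is preserved by moves, so uniqueness follows from
\eqref{eq:move}. For $x\in M$, the annihilator of $T_xM\oplus K_x$ is a line
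$\ell_x\subset K^\circ_x$. Since $\nabla$ is flat and $s^{-1}(x)$ is
1-connected, parallel transport of $\ell_x$ gives a well-defined line
$\ell_g\subset K^\circ_g$ at each $g\in s^{-1}(x)$. Let $\cH_g$ be its kernel.

For smoothness, take a chart $U\times B$, with $B$ a ball, in which $s$ is the
projection to $U$. Transport along segments of $B$ is given by a linear ODE
depending smoothly on parameters. So if $\ell$ is smooth along one slice
$U\times\{b\}$ near $(x,b)$, then near all of $\{x\}\times B$ it is spanned by
a smooth parallel form $\eta$. The set of points of $s^{-1}(x)$ near which
$\ell$ is smooth is therefore open and closed in $s^{-1}(x)$. It contains $x$,
as one sees in a chart having $M$ as a slice, so it is the whole fibre.
Finally $\Lie_{R_u}\eta=\nabla_{R_u}\eta=0$, so $R_u$ preserves $\cH$.
\end{proof}

\begin{example}\label{ex:zero}
For the zero bracket on $C^\infty(\R)$, the groupoid $\Sigma$ is the jet
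bundle with fibrewise addition. In the usual coordinates $(x,z,p)$ we have
$R_u=u\,\partial_z+u'\partial_p$, and $K$ is spanned by $\partial_p$. The forms
$dx$ and $dz-p\,dx$ are a parallel frame of $K^\circ$, and
$\cH=\ker(dz-p\,dx)$.
\end{example}

\section{Multiplicative distributions and contact groupoids}
\label{sec:groupoids}

We now recall what it means for a distribution to be compatible with the
multiplication $m$ of an arbitrary Lie groupoid $\Sigma$.

For tangent vectors $X,Y$ with $ds(X)=dt(Y)$, write $X\cdot Y=dm(X,Y)$. This
product makes $T\Sigma$ a groupoid over $TM$. It is linear in the pair $(X,Y)$,
and $v\cdot0_h=dr_h(v)$ for $v\in V$. In particular,
\begin{equation}\label{eq:unit}
(dt(Y)+a)\cdot Y=Y+dr_h(a)\qquad(Y\in T_h\Sigma,\ a\in A_{t(h)}).
\end{equation}
A composite $\phi$ of local flows of right-invariant vector fields satisfies
$s\circ\phi=s$. If it is defined at $g$, then it is defined at $gh$, and
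$\phi(gh)=\phi(g)h$. Differentiating,
\begin{equation}\label{eq:flow}
d\phi(X\cdot Y)=d\phi(X)\cdot Y .
\end{equation}

\begin{definition}
A distribution $\cH\subset T\Sigma$ is \textbf{multiplicative} if it is a Lie
subgroupoid of $T\Sigma$ over $TM$. Explicitly, $\cH$ contains $TM$, is closed
under products and inverses, and satisfies $ds(\cH_g)=T_{s(g)}M$ for all $g$.
A \textbf{contact groupoid} is a Lie groupoid with a multiplicative contact
structure.
\end{definition}

The condition on $ds$ says that the source map $\cH\to TM$ is a submersion. For
a contact groupoid, consider the line bundle and the projection
\[
L_{\cH}=A/(A\cap\cH),\qquad l\colon A\to L_{\cH}.
\]
Since $0_h\in\cH$, right translations preserve $V\cap\cH$. They therefore
identify $T\Sigma/\cH=V/(V\cap\cH)$ with $t^*L_{\cH}$. The quotient map becomes
a form $\theta\in\Omega^1(\Sigma,t^*L_{\cH})$, with
$\theta(\alpha^r)=t^*l(\alpha)$ and
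\begin{equation}\label{eq:theta}
\theta(X\cdot Y)=\theta(X)\qquad\text{whenever }Y\in\cH .
\end{equation}
To see \eqref{eq:theta}, write $X=X'+v$ with $X'\in\cH$ and $v\in V$. For
$Y\in\cH_h$ we then have $X\cdot Y=X'\cdot Y+dr_h(v)$, with $X'\cdot Y\in\cH$.

\section{From contact groupoids to Jacobi structures}\label{sec:down}

This section supplies the induced Jacobi structure, that is,
\cite[Theorem~1]{CS}. The proof is a condensed form of the one given there.
Identity \eqref{eq:basic} below is the invariance lemma of \cite[\S5]{CS}, and
$\Psi$ is the jet map attached to a Spencer operator in \cite{CSS}. We write
$D\xi=j^1(\pr\xi)-\xi\in\Omega^1(M,L)$ for the classical Spencer operator on
sections $\xi$ of $J^1L$.

\begin{maintheorem}\label{thm:down}
Let $(\Sigma,\cH)$ be a contact groupoid and $L=L_{\cH}$.
\begin{enumerate}
\item There is a unique Jacobi bracket on $L$ for which $u\mapsto t^*u$ is a
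Lie algebra map into $\Gamma(T\Sigma/\cH)$ with the Reeb bracket.
\item There is a Lie algebroid isomorphism $\Phi\colon J^1L\to A$ such that
$\Phi(j^1u)^r$ is the Reeb field of $t^*u$, for every $u\in\Gamma(L)$.
\item The Spencer operator of $\cH$ is the classical one:
$\theta([X,\Phi(\xi)^r])=(D\xi)(dt(X))$ for $X\in\Gamma(\cH)$ and
$\xi\in\Gamma(J^1L)$.
\end{enumerate}
\end{maintheorem}

\begin{proof}
For $\alpha\in\Gamma(A)$, the expression
$\delta_\alpha(X)=\theta([X,\alpha^r])$ is tensorial in $X\in\Gamma(\cH)$. Let
$\phi_\epsilon$ be the flow of $\alpha^r$. In a local trivialization of $L$,
\[
\delta_\alpha(X)=(\Lie_{\alpha^r}\theta)(X)
=\tfrac{d}{d\epsilon}\big|_{0}\,\theta(d\phi_\epsilon(X)).
\]
Since $X=dt(X)\cdot X$, equations \eqref{eq:flow} and \eqref{eq:theta} give
$\theta(d\phi_\epsilon(X))=\theta(d\phi_\epsilon(dt(X)))$. Therefore
\begin{equation}\label{eq:basic}
\theta([X,\alpha^r])=(D_{\cH}\alpha)(dt(X)),\qquad\text{where }
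D_{\cH}\alpha:=\delta_\alpha|_{TM}\in\Omega^1(M,L).
\end{equation}
The Leibniz rule gives $D_{\cH}(f\alpha)=fD_{\cH}\alpha+df\otimes l(\alpha)$,
so
\[
\Psi(\alpha)=j^1(l(\alpha))-D_{\cH}\alpha
\]
is $C^\infty(M)$-linear. It defines a bundle map $\Psi\colon A\to J^1L$ with
$\pr\circ\Psi=l$ and $D\circ\Psi=D_{\cH}$.

Suppose that $a\in A_x$ and $\Psi(a)=0$. Then $l(a)=0$, so $a$ extends to a
section $\alpha$ of $A\cap\cH$. By \eqref{eq:basic},
$c(X,a)=-\Psi(a)(dt(X))=0$ for all $X\in\cH_x$, hence $a=0$. On the other hand,
$M$ is tangent to $\cH$, so $T_xM$ is isotropic for $c$. Thus $\rk\cH\geq2n$,
and $\rk A=\rk\cH+1-n\geq n+1=\rk J^1L$. So $\Psi$ is an isomorphism. Put
$\Phi=\Psi^{-1}$. Then \eqref{eq:basic} is item (3).

Let $\alpha_u=\Phi(j^1u)$. As $l(\alpha_u)=u$ and $Dj^1u=0$, the field
$\alpha_u^r$ is the Reeb field of $t^*u$. Define a local bracket by
\[
\{u,v\}=l([\alpha_u,\alpha_v]).
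\]
The commutator $[\alpha_u^r,\alpha_v^r]$ is a Reeb field of class $t^*\{u,v\}$,
so $[\alpha_u,\alpha_v]=\alpha_{\{u,v\}}$ and $t^*$ preserves brackets. Since
$t^*$ is injective, item (1) follows. Because $\alpha_u^r$ preserves $\cH$, we
have $\{u,v\}=l([\alpha_u,\beta])$ for every $\beta$ with $l(\beta)=v$.
Replacing $\beta$ by $f\beta$ gives
$\{u,fv\}=f\{u,v\}+\rho_A(\alpha_u)(f)\,v$, with $\rho_A$ the anchor of $A$.
So the algebroid structure carried to $J^1L$ by $\Psi$ satisfies
\eqref{eq:algebroid}, which proves item (2).
\end{proof}

\section{From Jacobi structures to contact groupoids}\label{sec:up}

We come to the main theorem. Let $\Sigma$ be a Lie groupoid whose Lie algebroid
is the jet algebroid $J^1L$ of a Jacobi structure. A multiplicative contact
structure $\cH$ on $\Sigma$ \textbf{induces the given Jacobi structure} if
Theorem \ref{thm:down} returns the data we started from: $\pr$ identifies
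$L_{\cH}$ with $L$, the two brackets agree, and $\Phi$ is the identity (see
Remark \ref{rem:unique}).

\begin{maintheorem}\label{thm:up}
Let $(L,\{\cdot,\cdot\})$ be a Jacobi structure on $M$ whose jet algebroid is
integrable, and let $\Sigma$ be the source 1-connected Lie groupoid of $J^1L$.
Then there is a unique multiplicative distribution $\cH\subset T\Sigma$ such
that
\begin{enumerate}
\item $(\Sigma,\cH)$ is a contact groupoid;
\item $\cH$ induces the given Jacobi structure.
\end{enumerate}
\end{maintheorem}

\begin{proof}
A distribution with these properties contains $TM$ and $\ker\pr$, and it is
preserved by the Reeb fields $\Phi(j^1u)^r=R_u$. So it can only be the
hyperplane field $\cH$ of Proposition \ref{prop:H}. We check that this $\cH$
has the required properties. Recall that moves preserve $\cH$ and can take any
arrow to a unit.

\smallskip
\emph{$\cH$ is multiplicative.} It contains $TM$. The equality
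$ds(\cH_g)=T_{s(g)}M$ holds at the units, hence everywhere, because moves
preserve $s$. So $\cH\cap V$ is a hyperplane in $V$ containing $K$, that is,
$\cH\cap V=K$. We claim that, for composable $X\in T_g\Sigma$ and $Y\in\cH_h$,
\begin{equation}\label{eq:iff}
X\in\cH\iff X\cdot Y\in\cH .
\end{equation}
By \eqref{eq:flow}, neither side changes when a move is applied to $X$, so we
may assume that $g$ is a unit. Then $X=dt(Y)+a$ with $a\in J^1_gL$, and
$X\cdot Y=Y+dr_h(a)$ by \eqref{eq:unit}. Both sides of \eqref{eq:iff} now say
that $\pr a=0$, which proves the claim. It follows that $\cH$ is closed under
products. It is closed under inverses too: take $X=Y^{-1}$, for which
$X\cdot Y\in TM\subset\cH$.

\smallskip
\emph{$\cH$ is contact.} It suffices to check this at a unit $x$, where
$\cH_x=T_xM\oplus K_x$. Near $x$, write $\cH=\ker\eta$ as in Proposition
\ref{prop:H}. The pullback of $\eta$ to $M$ is zero, so $d\eta$ vanishes on
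$T_xM\times T_xM$. An element of $K_x=\Hom(T_xM,L_x)$ has the form
$k=R_u(x)=d_xu$ with $u(x)=0$. As $\Lie_{R_u}\eta=0$, formula \eqref{eq:cartan}
gives
\[
d\eta(k,X)=-\langle\bar\eta_x,k(X)\rangle\qquad(X\in T_xM).
\]
Since $\bar\eta_x\neq0$, this is a perfect pairing between $K_x$ and $T_xM$. If
$X+k$ lies in the kernel of $d\eta|_{\cH_x}$, then pairing with $T_xM$ gives
$k=0$, and then pairing with $K_x$ gives $X=0$.

\smallskip
\emph{$\cH$ induces the given Jacobi structure.} We have $A\cap\cH=\ker\pr$,
so $L_{\cH}=L$ and $l=\pr$. The field $R_u$ preserves $\cH$ and has class
$t^*u$, so it is the Reeb field of $t^*u$. Hence $\Phi$ is the identity, and
the induced bracket is $\pr[j^1u,j^1v]=\{u,v\}$.
\end{proof}

\begin{remark}\label{rem:unique}
The normalization $\Phi=\mathrm{id}$ is implicit in \cite{CS}, where uniqueness
is deduced from the equality of the Spencer operator of $\cH$ with the
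classical one. It cannot be omitted: in Example \ref{ex:zero}, every form
$dz-\lambda p\,dx$ with constant $\lambda\neq0$ defines a multiplicative
contact structure whose induced bracket is zero.

Without the normalization, uniqueness holds up to an automorphism of $\Sigma$.
Indeed, if $\cH'$ induces the same line bundle and bracket, its $\Phi$ is an
automorphism of $J^1L$. By Lie's second theorem \cite{MM}, an automorphism of
the algebroid of a source 1-connected groupoid comes from an automorphism of
the groupoid. Pulling $\cH'$ back by it gives a normalized structure, which
must be $\cH$. In this way Theorems \ref{thm:down} and \ref{thm:up} give a
bijection between isomorphism classes of integrable Jacobi structures and of
source 1-connected contact groupoids over $M$.
\end{remark}

Simple connectivity was used only to make the transport of the lines $\ell_x$
independent of the path. So the proof gives a little more.

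\begin{corollary}\label{cor:holonomy}
Let $\Sigma$ be any Lie groupoid with connected $s$-fibres and Lie algebroid
$J^1L$. It carries a multiplicative contact structure inducing the given Jacobi
structure if and only if, for every $x\in M$, the holonomy
$\pi_1(s^{-1}(x),x)\to\mathrm{GL}(K^\circ_x)$ of $\nabla$ preserves the line
$\ell_x=(T_xM\oplus K_x)^\circ$. The contact structure is then unique.
\end{corollary}

\begin{proof}
If the holonomy preserves each $\ell_x$, the lines $\ell_g$ are well defined,
and the proofs of Proposition \ref{prop:H} and Theorem \ref{thm:up} apply
unchanged. Conversely, such a contact structure contains $K$, by right
invariance of $V\cap\cH$, and is preserved by the $R_u$. Its annihilator is
then a line subbundle of $K^\circ$ which extends the $\ell_x$ and is stable
under $\nabla$, hence under parallel transport.
\end{proof}

\end{document}
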